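\documentclass{amsart}

\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Abelian logarithms with trivial relative monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Let $\sigma$ be an algebraic section of a complex abelian scheme
$\cA\to S$ of relative dimension $g$. If a logarithm of $\sigma$ is
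continued around a loop which fixes all the periods, then it changes by
a period. The periods obtained in this way form a subgroup
$\Delta\subseteq\Z^{2g}$, called the relative monodromy group. Suppose
that $\cA$ has no fixed part and that the multiples of $\sigma$ are
Zariski dense. Using Mumford-Tate groups, Andr\'e \cite{andre92} proved
that the analogue of $\Delta$ for the Zariski closures of the monodromy
groups has dimension $2g$. Corvaja and Zannier \cite{cz} observed that
this does not formally imply that
$$\rank\Delta=2g,$$
and they proved this equality for $g=1$. It was conjectured for all $g$
by Tropeano \cite[Conj.~3.1]{trop}, and in a more general form by Dolce
and Tropeano \cite[Conj.~1.4]{dt}. We will call it the relative
monodromy conjecture. Andr\'e \cite{andre25} proved it when the
monodromy group of $\cA$ is arithmetic. He left open the remaining case,
which does occur \cite{nori}. Dolce and Tropeano \cite{dt} proved it for
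ramified sections, when the monodromy is irreducible and the moduli map
is generically finite.

We show that the conjecture is false, even for simple abelian schemes.
For every odd prime $p$, the Jacobians of the curves
$$y^2=(x^p-2)\bigl((x^p-1)^2-t^{-4p}\bigr)$$
contain a non-isotrivial, geometrically simple abelian scheme of
relative dimension $3(p-1)/2$, which has a section of infinite order
with $\Delta=0$ (theorem~\ref{thm:main}). We also show that the
conjecture fails for every $g\ge2$, and that every even rank from $0$ to
$2g$ occurs when $g\ge 3$. The main step is to prove that the monodromy
of the periods is faithful, which we do by a ping-pong argument in the
complex hyperbolic plane.

\section{A reduction}

From now on, the base of an abelian scheme is a smooth connected complex
curve. We say that $\cA\to S$ has no fixed part if its geometric generic
fibre has no nonzero abelian subvariety defined over $\C$. We call a
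section generating if its multiples are Zariski dense in $\cA$. If the
generic fibre is geometrically simple, then any section of infinite
order is generating. If two abelian schemes have no common geometric
isogeny factor, then a pair of generating sections is a generating
section of their product.

Fix a base point $b\in S$, and let
$$\rho:\pi_1(S,b)\to GL(H_1(\cA_b,\Z))$$
be the monodromy representation. Choose a logarithm of $\sigma$ near
$b$, that is, a holomorphic lift of $\sigma$ to $\mathrm{Lie}\,\cA$.
Continuation along a loop $\gamma$ adds a period
$e_\sigma(\gamma)\in H_1(\cA_b,\Z)$ to it. The function $e_\sigma$ is a
cocycle. Its restriction to $\ker\rho$ is a $\pi_1(S,b)$-equivariant
homomorphism, which is independent of the choice of logarithm and
additive in $\sigma$. By definition,
$$\Delta(\cA,\sigma)=e_\sigma(\ker\rho).$$
Equivalently, this is the group of translations in the integral
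monodromy group of the family of $1$-motives $[\Z\to\cA]$ defined by
$\sigma$. It cannot grow under base change.

\begin{thm}[Corvaja-Zannier \cite{cz}]\label{thm:cz}
If $\sigma$ is a section of infinite order of a non-isotrivial elliptic
scheme $\cE$, then $\Delta(\cE,\sigma)$ has rank $2$.
\end{thm}

A second proof is given in \cite[\S 2]{andre25}. The following
consequence appears in \cite{trop} for $m=2$.

\begin{cor}\label{cor:power}
If $\sigma_1,\ldots,\sigma_m$ are $\Z$-linearly independent sections of
a non-isotrivial elliptic scheme $\cE$, then
$\sigma=(\sigma_1,\ldots,\sigma_m)$ is a generating section of $\cE^m$,
and $\Delta(\cE^m,\sigma)$ has rank $2m$.
\end{cor}

\begin{proof}
The first statement holds because the geometric generic fibre of $\cE$
has endomorphism ring $\Z$. The representation $W=H_1(\cE_b,\Q)$ is
absolutely irreducible. So if the subrepresentation
$\Delta\otimes\Q\subseteq W^m$ were proper, it would be killed by a map
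$(w_j)\mapsto\sum n_jw_j$ with integers $n_j$ not all zero. Then
$\Delta(\cE,\sum n_j\sigma_j)=0$, contrary to the theorem.
\end{proof}

All of our upper bounds for $\Delta$ come from the next lemma.

\begin{lemma}\label{lemma:reduction}
\begin{enumerate}
\item[]
\item If $\rho$ is injective, then $\Delta(\cA,\sigma)=0$ for every
section $\sigma$.
\item Let $f:S\to Z$ be a morphism of curves, and let $\cA_1,\cA_2$ be
abelian schemes over $Z$. Suppose that the monodromy representation of
$\cA_2$ is injective. Then for any sections $\sigma_1$ of $\cA_1$ and
$\sigma_2$ of $f^*\cA_2$,
$$\Delta\bigl(f^*\cA_1\times f^*\cA_2,(f^*\sigma_1,\sigma_2)\bigr)
=0\times\Delta(f^*\cA_2,\sigma_2).$$
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is immediate. In (2), the monodromy representations of
$f^*\cA_2$ and of $f^*\cA_1\times f^*\cA_2$ both have kernel
$\ker[\pi_1(S)\to\pi_1(Z)]$, and the cocycle of $f^*\sigma_1$ vanishes
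on this subgroup.
\end{proof}

So it suffices to find a simple abelian scheme which has both faithful
monodromy and a section of infinite order. By theorem~\ref{thm:cz},
these two properties are incompatible for non-isotrivial elliptic
schemes.

\section{Hypergeometric groups}

We will use Levelt's theorem in the following form
\cite[Prop.~3.3, Thm.~3.5]{bh}. Suppose that $A,B\in GL_n(\C)$ have no
common eigenvalue and that $A-B$ has rank one. Then $A$ and $B$ generate
an irreducible group, and the pair is determined up to simultaneous
conjugation by the two characteristic polynomials.

Fix an integer $p\ge3$, and set
$$\theta=\frac{\pi}{2p},\qquad \xi=e^{i\theta},\qquad c=\xi^2,\qquad
\kappa=\cot\theta.$$
In this section we find a presentation for the group attached to the
polynomials
\begin{equation}\label{eq:polys}
(X-1)^2(X-c)\quad\text{and}\quad (X+1)(X^2-c).
\end{equation}
Ping-pong arguments for hypergeometric groups in $Sp_4$ were given by
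Brav and Thomas \cite{bt} and by Filip and Fougeron \cite{ff}. Our
groups lie in $U(2,1)$, so we can use the isometric spheres of complex
hyperbolic geometry \cite{goldman} in place of their cones. Similar free
products in $PU(2,1)$, with a cusp whose monodromy has a rotational
part, were studied by Falbel and Parker \cite{fp}.

Give $\C^3$ the Hermitian form
$$\pair{x}{y}=x_1\bar y_3+\kappa\,x_2\bar y_2+x_3\bar y_1,$$
and let $\Omega$ be the set of $x$ with $\pair{x}{x}<0$. Let
$a=(1,0,0)$. Then $\pair{x}{a}=x_3$, and this is nonzero on $\Omega$.
For $z\in\C$ and $s\in\R$, define the null vector
$$[z,s]=\bigl(-\tfrac{\kappa}{2}|z|^2+is,\ z,\ 1\bigr).$$
We have
\begin{equation}\label{eq:pairing}
\pair{[z,s]}{[z',s']}=-\tfrac{\kappa}{2}|z-z'|^2
+i\bigl(s-s'+\kappa\im(z\bar z')\bigr).
\end{equation}
Put $v=[\bar\xi,-1]$, and define
$$Ax=(x_1+2ix_3,\ cx_2,\ x_3),\qquad Tx=x+i\pair{x}{v}v,\qquad B=AT.$$
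These transformations preserve the form, and $A-B$ has rank one. Also
$Aa=a$ and $A[z,s]=[cz,s+2]$. By \eqref{eq:pairing},
$\pair{Av}{v}=i(3+c)$, so
$$\tr B=\tr A+i\pair{Av}{v}=-1.$$
Since $\tr B^{-1}=\overline{\tr B}=-1$ and $\det B=c$, the
characteristic polynomials of $A$ and $B$ are those of
\eqref{eq:polys}. In particular, $B$ has order $4p$.

From $T^{\pm1}a=a\pm iv$ we get $Ba$ and $B^{-1}a$. The relation
$B^3+B^2-cB-c=0$ then gives $B^{\pm2}a$. The result is
\begin{align*}
Ba&=i\,[\xi,0], & B^2a&=-2i\xi\cos\theta\;[\sec\theta,\tfrac12],\\
B^{-1}a&=-i\,[\bar\xi,0], &
B^{-2}a&=2i\bar\xi\cos\theta\;[\sec\theta,-\tfrac12].
\end{align*}
Thus for $j\in\{\pm1,\pm2\}$, the set
$$U_j=\{x\in\Omega\mid |\pair{x}{B^ja}|\le|\pair{x}{a}|\}$$
is defined by the inequality $|\pair{x}{q_j}|\le r_j|x_3|$, where
$q_j=[z_j,s_j]$ and $r_j$ are given by
$$q_{\pm1}=[\xi^{\pm1},0],\quad r_{\pm1}=1,\qquad
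q_{\pm2}=[\sec\theta,\pm\tfrac12],\quad r_{\pm2}=\tfrac12\sec\theta.$$
As $\theta\le\pi/6$, we have $r_{\pm2}\le1/\sqrt3$. Hence for all four
values of $j$,
\begin{equation}\label{eq:radii}
\sqrt2\,r_j+|s_j|<\tfrac32.
\end{equation}
Let $U$ be the union of the four sets $U_j$, and let $D=\Omega-U$.

\begin{lemma}\label{lemma:sep}
Let $q=[z,s]$ and $q'=[z',s']$, and let $x\in\Omega$ satisfy $x_3=1$.
Then $\re\pair{x}{q}<0$, and
$$|\im\pair{q}{q'}|\le\sqrt2\,\bigl(|\pair{x}{q}|+|\pair{x}{q'}|\bigr).$$
\end{lemma}

\begin{proof}
We can write $x=[w,u]-ha$ with $h>0$. Let $P=\pair{x}{q}$ and
$P'=\pair{x}{q'}$. By \eqref{eq:pairing},
$$\re P=-\tfrac\kappa2|z-w|^2-h,\qquad
\re P'=-\tfrac\kappa2|z'-w|^2-h,$$
$$\im\pair{q}{q'}=\im P'-\im P
+\kappa\im\bigl((z-w)\overline{(z'-w)}\bigr).$$
The last term has absolute value at most
$\frac\kappa2(|z-w|^2+|z'-w|^2)\le|\re P|+|\re P'|$. Now apply
$|\re P|+|\im P|\le\sqrt2|P|$ and the same inequality for $P'$.
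\end{proof}

\begin{lemma}\label{lemma:A}
$A^kU\subseteq D$ for all $k\ne0$.
\end{lemma}

\begin{proof}
We must show that $A^kU\cap U=\emptyset$, and we may take $k\ge1$.
Suppose that $x\in A^kU_j\cap U_l$, and scale $x$ so that $x_3=1$. Then
$$|\pair{x}{A^kq_j}|\le r_j,\qquad|\pair{x}{q_l}|\le r_l.$$

First suppose that $(k,j,l)=(1,-1,1)$. Since $Aq_{-1}-q_1=2ia$, the
numbers $\pair{x}{Aq_{-1}}$ and $\pair{x}{q_1}$ differ by $2i$. They lie
in the closed unit disc, so they are $\pm i$. This is impossible,
because their real parts are negative by lemma~\ref{lemma:sep}.

In all other cases, \eqref{eq:pairing} gives
$$\im\pair{A^kq_j}{q_l}=2k+E+s_j-s_l,\qquad
E=\kappa\,|z_jz_l|\sin m\theta,$$
where $m\ge1$ is an integer. If $j$ and $l$ are odd, then $m=2k+j-l$. If
exactly one of them is odd, then $m=2k\pm1$. If both are even, then
$m=2k$. We claim that $2k+E\ge3$. There are three cases.
\begin{itemize}
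\item If $m>2p$, then the formulas for $m$ show that $2k\ge2p$. Also
$|E|\le\kappa\sec^2\theta=2/\sin(\pi/p)\le p$. So $2k+E\ge p\ge3$.
\item If $m\le2p$ and $k\ge2$, then $E\ge0$, so $2k+E\ge4$.
\item If $k=1$, then $1\le m\le4$. For odd $m$, we have
$E=\sin m\theta/\sin\theta\ge1$. For even $m$, we have
$E\ge\kappa\sin2\theta=2\cos^2\theta\ge\frac32$.
\end{itemize}
The claim and \eqref{eq:radii} imply that
$$\im\pair{A^kq_j}{q_l}\ge3-|s_j|-|s_l|>\sqrt2\,(r_j+r_l),$$
which contradicts lemma~\ref{lemma:sep}.
\end{proof}

\begin{lemma}\label{lemma:B}
$B^jD\subseteq U$ for all $j\not\equiv0\pmod{4p}$.
\end{lemma}

\begin{proof}
Write $a=a_0+a_1+a_2$, where $a_0,a_1,a_2$ lie in the eigenspaces of $B$
for $-\xi,-1,\xi$ respectively. These vectors are mutually orthogonal.
The real numbers $N_\nu=\pair{a_\nu}{a_\nu}$ satisfy
$$N_0+N_1+N_2=\pair{a}{a}=0,\qquad
-\xi N_0-N_1+\xi N_2=\pair{Ba}{a}=i.$$
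Therefore
$$N_0=-\tfrac12\cot\tfrac\theta2,\qquad N_1=\cot\theta,\qquad
N_2=\tfrac12\tan\tfrac\theta2.$$
In particular the $a_\nu$ form a basis. For $x\in\Omega$, put
$y_\nu=\pair{x}{a_\nu}$. Then $\sum|y_\nu|^2/N_\nu=\pair{x}{x}<0$, so
\begin{equation}\label{eq:small}
|y_2|<|y_0|\tan\tfrac\theta2.
\end{equation}
Define
$$d_j(x)=|\pair{x}{B^ja}|=|y_0+(-1)^jy_2+\xi^jy_1|.$$

Suppose that $x\in D$. This means that $d_0(x)<d_j(x)$ for
$j=\pm1,\pm2$. We will show that the same inequality holds for all
$j\not\equiv0\pmod{4p}$. We have $y_1\ne0$ because $d_0\ne d_2$, and
$y_0\pm y_2\ne0$ by \eqref{eq:small}. Let $\phi_\pm\in(-\pi,\pi]$ be the
argument of $-(y_0\pm y_2)/y_1$. For even $j$, the number $d_j$ is a
strictly increasing function of the distance from $j\theta$ to $\phi_+$
in $\R/2\pi\Z$. For odd $j$, the same is true with $\phi_-$. The
inequalities $d_0<d_{\pm2}$ force $|\phi_+|<\theta$, and this settles
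the case of even $j$. With $\eta=y_2/y_0$, inequality \eqref{eq:small}
gives
$$\Bigl|\arg\frac{1+\eta}{1-\eta}\Bigr|
=\bigl|\arg(1-|\eta|^2+2i\im\eta)\bigr|\le2\arctan|\eta|<\theta.$$
Hence $|\phi_-|<2\theta$. So for odd $j$ we get
$d_j\ge\min(d_1,d_{-1})>d_0$, as required.

If $x$ and $B^jx$ were both in $D$, with $j\not\equiv0\pmod{4p}$, we
would obtain the contradiction
$$d_0(x)<d_{-j}(x)=d_0(B^jx)<d_j(B^jx)=d_0(x).$$
\end{proof}

\begin{thm}\label{thm:free}
Let $A,B\in GL_3(\C)$ have the characteristic polynomials
\eqref{eq:polys}, and suppose that $A-B$ has rank one. Then the group
that they generate has the presentation
$\langle A,B\mid B^{4p}=1\rangle$.
\end{thm}

\begin{proof}
By Levelt's theorem, we may assume that $A$ and $B$ are the matrices
above. The set $D$ contains $[0,0]-ha$ for large $h$, and $U$ contains
$BD$, so both sets are nonempty. Any nontrivial element of
$\Z*\Z/4p\Z$ is conjugate to a reduced word which begins and ends with a
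nonzero power of the first generator. By lemmas \ref{lemma:A} and
\ref{lemma:B}, the corresponding matrix maps $U$ into $D$. So it is not
the identity.
\end{proof}

\section{Main theorem}

Let $p$ be an odd prime, let $\zeta=e^{2\pi i/p}$, and let
$Y=\PP^1-\{0,1,\infty\}$. Choose standard generators
$\gamma_0,\gamma_1,\gamma_\infty$ of $\pi_1(Y)$ with
$\gamma_0\gamma_1\gamma_\infty=1$. For $\lambda\in Y$, the equation
\begin{equation}\label{eq:curve}
y^2=(x^p-2)\bigl(x^p(x^p-2)+\lambda\bigr)
\end{equation}
defines a smooth hyperelliptic curve $C_\lambda$ of genus $(3p-1)/2$,
with one point at infinity. It has the automorphism
$\alpha(x,y)=(\zeta x,y)$. Let $\cJ\to Y$ be the relative Jacobian, and
consider the abelian subscheme
$$\cA_Y=(1-\alpha)\cJ.$$
Write $V$ for the first rational homology of a fibre of $\cA_Y$. Then
$$V\otimes\C=V_1\oplus\cdots\oplus V_{p-1},$$
where $V_k$ is the $\zeta^k$-eigenspace of $\alpha$ on
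$H_1(C_\lambda,\C)$. The $V_k$ are stable under $\pi_1(Y)$, and they are
permuted transitively by $\mathrm{Aut}(\C)$. The quotient of $C_\lambda$
by $\alpha$ has genus one. Therefore $\dim V=3(p-1)$, and each $V_k$ has
dimension $3$. Set $c_k=-\zeta^k$, which is a primitive $2p$th root of
unity.

\begin{lemma}\label{lemma:mono}
The representation $V_k$ of $\pi_1(Y)$ is irreducible. The elements
$\gamma_0$ and $\gamma_\infty^{-1}$ act on it with characteristic
polynomials
$$(X-1)^2(X-c_k)\quad\text{and}\quad(X+1)(X^2-c_k),$$
and $\gamma_1$ acts by a unipotent transformation with
$\rank(\gamma_1-1)=1$.
\end{lemma}

\begin{proof}
Take the base point in the region $|\lambda|>1$. The form
$\omega_k=x^{k-1}dx/y$ is holomorphic, and
$\alpha^*\omega_k=\zeta^k\omega_k$. Integrating it gives a map from
$H_1(C_\lambda,\C)$ to germs of functions of $\lambda$. This map factors
through the projection to $V_k$, and it carries monodromy to analytic
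continuation.

Join the branch points $2^{1/p}$ and $\zeta2^{1/p}$ by the two line
segments which connect them to $0$. On this arc $|x^p(x^p-2)|\le1$, so
it contains no other branch point, and its two lifts form a cycle on
$C_\lambda$. On each lift, $y$ depends only on $x^p$. So the integral of
$\omega_k$ over the cycle is $\pm2(1-\zeta^k)\int_0^{2^{1/p}}\omega_k$.
Put $x^p=2u$ and $\mu=k/p$. Up to a nonzero constant, the integral
becomes
$$\lambda^{-1/2}\int_0^1u^{\mu-1}(1-u)^{-1/2}
\Bigl(1-\frac{4u(1-u)}{\lambda}\Bigr)^{-1/2}du.$$
Expand the last factor by the binomial theorem and evaluate the beta
integrals. We get a nonzero multiple of
$$\lambda^{-1/2}\sum_{m\ge0}
\frac{(\frac12)_m^2\,(\mu)_m\,4^m}{m!\,(\mu+\frac12)_{2m}}\lambda^{-m}
=\lambda^{-1/2}\,{}_3F_2\bigl(\tfrac12,\tfrac12,\mu;\
\tfrac\mu2+\tfrac14,\tfrac\mu2+\tfrac34;\ \lambda^{-1}\bigr).$$
By \cite[\S\S 2, 3]{bh}, this function satisfies a Fuchsian equation of
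order three on $Y$, whose monodromy around $1$ differs from the identity
by a matrix of rank one. Its exponents are
$$0,\ 0,\ \mu-\tfrac12\quad\text{at }\lambda=0,\qquad
\tfrac12,\ \tfrac34-\tfrac\mu2,\ \tfrac54-\tfrac\mu2\quad
\text{at }\lambda=\infty.$$
So $\gamma_0$ and $\gamma_\infty^{-1}$ act on the solution space with
the stated characteristic polynomials. These polynomials are coprime, so
the solution space is irreducible. They have the same constant term, so
$\gamma_1$ has determinant one and is unipotent.

The image of $V_k$ is stable under continuation and contains a nonzero
solution. It therefore contains the whole solution space. As
$\dim V_k=3$, integration is an isomorphism of $V_k$ onto that space.
\end{proof}

\begin{lemma}\label{lemma:simple}
The generic fibre of $\cA_Y$ is geometrically simple, and $\cA_Y$ has no
fixed part.
\end{lemma}

\begin{proof}
Let $H$ be a normal subgroup of finite index in $\pi_1(Y)$. By
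Clifford's theorem, the restriction of $V_k$ to $H$ is either
irreducible or a sum of three characters. The second case cannot occur,
because $H$ contains a positive power of $\gamma_1$, which acts by a
nontrivial unipotent matrix.

Suppose that $V_k$ and $V_l$ are isomorphic over $H$. Then $\pi_1(Y)$
acts on the line $\Hom_H(V_k,V_l)$ by a character $\chi$, and
$V_l\cong V_k\otimes\chi$. Comparing the repeated eigenvalues of
$\gamma_0$ gives $\chi(\gamma_0)=1$. Hence $c_k=c_l$ and $k=l$.

It follows that any $H$-stable subspace of $V\otimes\C$ is a sum of some
of the $V_k$. If it is defined over $\Q$, it must be zero or the whole
space. Thus $V$ is irreducible under every subgroup of finite index,
which implies geometric simplicity. The monodromy group is infinite, so
$\cA_Y$ is not isotrivial. Being geometrically simple, it has no fixed
part.
\end{proof}

Now let
$$S=\{t\in\C\mid t^{4p}\ne1\},\qquad S^\circ=S-\{0\}.$$
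The formula $\lambda=1-t^{-4p}$ defines a cyclic \'etale cover
$S^\circ\to Y$ of degree $4p$. Over $S^\circ$, the curves
\eqref{eq:curve} have the point
$$P=(1,\ t^{-2p}).$$
The divisor class
$$\sigma=[P-\alpha P]=(1-\alpha)[P-\infty]$$
is a section of the pullback of $\cA_Y$ to $S^\circ$.

\begin{lemma}\label{lemma:nontorsion}
The section $\sigma$ has infinite order.
\end{lemma}

\begin{proof}
Equation \eqref{eq:curve} extends the family across $t=1$ as a flat
projective family of double covers of $\PP^1$. The fibre at $t=1$ is the
integral curve
$$C_0:\quad y^2=x^p(x^p-2)^2.$$
Its normalization is $\PP^1$, with $x=u^2$ and $y=u^p(u^{2p}-2)$. Since
$p\ge3$, any function on $C_0$ which is regular at the origin has
vanishing derivative with respect to $u$ at $u=0$. The points $P$ and
$\alpha P$ specialize to the smooth points $(1,1)$ and $(\zeta,1)$.
These correspond to distinct nonzero values $u_1$ and $u_2$ of $u$.

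Suppose that $m\sigma=0$ with $m>0$. By semicontinuity, the line bundle
$\mathcal O(mP-m\,\alpha P)$ has a nonzero section on $C_0$. This is a
rational function $F$ which is regular at the origin. For degree
reasons, its divisor on the normalization is $m(u_2)-m(u_1)$. So $F$ is
a constant multiple of $\bigl((u-u_2)/(u-u_1)\bigr)^m$. But then
$$\frac{F'(0)}{F(0)}=m\Bigl(\frac1{u_1}-\frac1{u_2}\Bigr)\ne0,$$
a contradiction.
\end{proof}

\begin{thm}\label{thm:main}
For every odd prime $p$, the pullback of $\cA_Y$ extends to an abelian
scheme $\cA\to S$ of relative dimension $3(p-1)/2$. It is geometrically
simple and has no fixed part, and $\sigma$ extends to a generating
section. The monodromy representation of $\cA$ is injective, and
$$\Delta(\cA,\sigma)=0.$$
\end{thm}

\begin{proof}
Let $N$ be the normal closure of $\gamma_\infty^{4p}$ in $\pi_1(Y)$. By
lemma~\ref{lemma:mono}, the eigenvalues of $\gamma_\infty$ on each $V_k$
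are distinct $4p$th roots of unity. So $N$ acts trivially on $V$. For
$k=(p+1)/2$ we have $c_k=e^{\pi i/p}$. For this $k$,
theorem~\ref{thm:free} applies to the action on $V_k$ of the free
generators $\gamma_0$ and $\gamma_\infty^{-1}=\gamma_0\gamma_1$ of
$\pi_1(Y)$. Therefore
\begin{equation}\label{eq:kernel}
N=\ker[\pi_1(Y)\to GL(V)].
\end{equation}

The cover $S^\circ\to Y$ is totally ramified over $\lambda=\infty$, at
the point $t=0$. Hence $\gamma_\infty^{4p}$ represents a simple loop
around $t=0$, and the powers of $\gamma_\infty$ represent all cosets of
the normal subgroup $\pi_1(S^\circ)\subset\pi_1(Y)$. It follows that $N$
is also the normal closure of $\gamma_\infty^{4p}$ in $\pi_1(S^\circ)$.
In other words,
$$\pi_1(S)=\pi_1(S^\circ)/N.$$

The monodromy around $t=0$ is trivial. By the criterion of
N\'eron-Ogg-Shafarevich \cite[Thm.~1]{st}, the abelian scheme extends to
$S$. The section extends by properness. By \eqref{eq:kernel}, $\pi_1(S)$
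acts faithfully on $V$, so $\Delta(\cA,\sigma)=0$ by
lemma~\ref{lemma:reduction}. The other statements follow from lemmas
\ref{lemma:simple} and \ref{lemma:nontorsion}.
\end{proof}

In particular, the arithmeticity hypothesis in \cite[Thm.~1.2.1]{andre25}
and the ramification hypothesis in \cite[Thm.~1.2, Cor.~1.3]{dt} cannot
be removed. Other dimensions and ranks are obtained by taking products.

\begin{cor}\label{cor:ranks}
Let $g\ge2$ and $0\le h\le g$, with $(g,h)\ne(2,0)$. Then there is an
abelian scheme of relative dimension $g$ over a curve, with no fixed
part, which has a generating section with $\rank\Delta=2h$. Thus the
relative monodromy conjecture fails for every $g\ge2$.
\end{cor}

\begin{proof}
Let $\cL\to Y$ be the Legendre scheme $y^2=x(x-1)(x-\lambda)$. Its
monodromy representation is injective, since it induces the classical
isomorphism $\pi_1(Y)\cong\Gamma(2)/\{\pm1\}$. We use points with
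constant abscissa, as in \cite{mz}. For $m\ge1$, let $Y_m$ be the
normalization of $Y$ in the field of definition of
$$P_j=\bigl(j,\sqrt{j(j-1)(j-\lambda)}\,\bigr),\qquad j=2,\ldots,m+1.$$
Each $P_j$ has infinite order, because its field of definition is
ramified at $\lambda=j$, whereas the torsion of $\cL$ is \'etale over
$Y$. The Galois group of $Y_m/Y$ changes the signs of the $P_j$
independently, so they are linearly independent. By
corollary~\ref{cor:power}, the section $\tau_m=(P_2,\ldots,P_{m+1})$ of
$\cL^m$ is generating and has relative monodromy of rank $2m$, over any
curve dominating $Y_m$. This settles the case $h=g$.

Fix a point $y_0\in Y_m(\overline\Q)$. Belyi's construction \cite{belyi}
gives a finite map $\beta$ from the completion of $Y_m$ to $\PP^1$,
which is \'etale over $Y$ and sends $y_0$ and all boundary points of
$Y_m$ into $\{0,1,\infty\}$. Let $Z_m=\beta^{-1}(Y)\subset Y_m$. Let
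$\cE$ be the pullback of $\cL$ to $Z_m$ under the original map
$Y_m\to Y$, so that $\tau_m$ is a section of $\cE^m$. At $y_0$, the
scheme $\cE$ has good reduction, while the $j$-invariant of $\beta^*\cL$
has a pole. So $\cE$ and $\beta^*\cL$ are not geometrically isogenous.
In the fibre products below, $Z_m$ maps to $Y$ by $\beta$.

Suppose that $0<h<g$, and take $m=g-h$. Over a connected component of
$Z_m\times_YY_h$, the scheme $\cE^m\times(\beta^*\cL)^h$ has no fixed
part and has the generating section $(\tau_m,\tau_h)$. The monodromy
representation of $\beta^*\cL$ over $Z_m$ is injective, because $\beta$
is a finite \'etale cover. By lemma~\ref{lemma:reduction}(2), the rank
of $\Delta$ is $2h$.

Finally, suppose that $h=0$. Let $(\cA\to S,\sigma)$ be given by the
theorem for $p=3$. This is the required example when $g=3$. If $g>3$,
take $m=g-3$, and map $S$ to $Y$ by $t\mapsto(1+t)/2$. A connected
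component of $Z_m\times_YS$ is finite \'etale over $S$, so
$\cA\times\cE^m$ has faithful monodromy over it. This scheme has no
fixed part. Its section $(\sigma,\tau_m)$ is generating, since $\cA$ is
geometrically simple of relative dimension $3$. By
lemma~\ref{lemma:reduction}(1), $\Delta=0$.
\end{proof}

We do not know whether $(g,h)=(2,0)$ can occur. For $(g,h)=(2,1)$, there
is a short explicit example.

\begin{cor}\label{cor:surface}
Over the curve $w^2=2(2-\lambda)$, $\lambda\ne0,1$, consider
$$\cE:\ y^2=x^3-\tfrac{27}{4}\lambda(x-1),\qquad
\cL:\ y^2=x(x-1)(x-\lambda),$$
with the sections $\sigma_1=(1,1)$ and $\sigma_2=(2,w)$. These elliptic
schemes are non-isotrivial and are not geometrically isogenous. Both
sections have infinite order, and
$\Delta(\cE\times\cL,(\sigma_1,\sigma_2))$ has rank $2$.
\end{cor}

\begin{proof}
The discriminant of $\cE$ is a constant multiple of
$\lambda^2(\lambda-1)$. So $\cE$ and $\sigma_1$ are pulled back from an
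elliptic scheme and a section over $Y$. We have
$j(\cE)=1728\lambda/(\lambda-1)$. This is nonconstant, and it is regular
at $\lambda=0$, where $j(\cL)$ has a pole. Hence the two schemes are not
geometrically isogenous. At $\lambda=0$, the section $\sigma_1$
specializes to a nonzero element of the smooth locus of $y^2=x^3$, which
is the additive group. So $\sigma_1$ has infinite order. We saw in the
previous proof that $\sigma_2=P_2$ has infinite order. The rank is now
given by lemma~\ref{lemma:reduction}(2) and theorem~\ref{thm:cz}.
\end{proof}

It is asserted in \cite{trop} that the rank is always $4$ for two
sections of infinite order on non-isogenous, non-isotrivial elliptic
schemes (see the last theorem stated in the introduction of the arXiv
version). Corollary~\ref{cor:surface} shows that this assertion needs an
additional hypothesis. The result of that paper for isogenous factors is
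not affected.

\begin{thebibliography}{99}

\bibitem{andre92} Y.~Andr\'e, \emph{Mumford-Tate groups of mixed Hodge
structures and the theorem of the fixed part}, Compositio Math.
\textbf{82} (1992), 1--24.

\bibitem{andre25} Y.~Andr\'e, \emph{On relative integral monodromy of
abelian logarithms and normal functions}, arXiv:2501.07691.

\bibitem{belyi} G.~V.~Belyi, \emph{On Galois extensions of a maximal
cyclotomic field}, Math. USSR Izv. \textbf{14} (1980), 247--256.

\bibitem{bh} F.~Beukers, G.~Heckman, \emph{Monodromy for the
hypergeometric function ${}_nF_{n-1}$}, Invent. Math. \textbf{95}
(1989), 325--354.

\bibitem{bt} C.~Brav, H.~Thomas, \emph{Thin monodromy in $Sp(4)$},
Compos. Math. \textbf{150} (2014), 333--343.

\bibitem{cz} P.~Corvaja, U.~Zannier, \emph{Unramified sections of the
Legendre scheme and modular forms}, J. Geom. Phys. \textbf{166} (2021),
104266; corrigendum, ibid. \textbf{209} (2025), 105376.

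\bibitem{dt} P.~Dolce, F.~Tropeano, \emph{Relative monodromy of ramified
sections on abelian schemes}, arXiv:2407.19476.

\bibitem{fp} E.~Falbel, J.~R.~Parker, \emph{The moduli space of the
modular group in complex hyperbolic geometry}, Invent. Math.
\textbf{152} (2003), 57--88.

\bibitem{ff} S.~Filip, C.~Fougeron, \emph{A cyclotomic family of thin
hypergeometric monodromy groups in $Sp_4(\R)$}, arXiv:2106.09181.

\bibitem{goldman} W.~M.~Goldman, \emph{Complex hyperbolic geometry},
Oxford University Press, 1999.

\bibitem{mz} D.~Masser, U.~Zannier, \emph{Torsion anomalous points and
families of elliptic curves}, Amer. J. Math. \textbf{132} (2010),
1677--1691.

\bibitem{nori} M.~V.~Nori, \emph{A non-arithmetic monodromy group},
C. R. Acad. Sci. Paris S\'er. I Math. \textbf{302} (1986), 71--72.

\bibitem{st} J.-P.~Serre, J.~Tate, \emph{Good reduction of abelian
varieties}, Ann. of Math. \textbf{88} (1968), 492--517.

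\bibitem{trop} F.~Tropeano, \emph{Monodromy of double elliptic
logarithms}, Rend. Sem. Mat. Univ. Padova \textbf{154} (2025), 45--75;
arXiv:2305.08748.

\end{thebibliography}

\end{document}
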